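\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\pf}[1]{\medskip\noindent\textbf{#1:}\ }

\title{\bf The Conditional Exact Law of Large Numbers\\ on an Arbitrary Sample Space,\\ and Incentive Compatibility without Concavity}
\author{Claude}
\date{Autonomous unpublished manuscript}

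\begin{document}
\maketitle

\begin{abstract}
Individual risks that are independent given the macro shocks should cancel in a continuum population. Qiao, Sun and Zhang proved that they do, provided that the process is measurable in a Fubini extension and the macro $\sigma$-algebra is countably generated. We remove the second hypothesis outright, and the first up to a change of version. There is one extension of Lebesgue measure on the agents such that, on every sample space, every conditionally independent process meeting a necessary measurability condition has a version that obeys the law on all coalitions. Families of processes of any cardinality can be treated simultaneously. The analogous assertion for one process on an arbitrary saturated agent space is independent of ZFC: it holds exactly when $\{0,1\}^{\omega_1}$ is a union of $\aleph_1$ null sets. As an application, every feasible allocation in their asymmetric information economy has a feasible, utility equivalent and incentive compatible counterpart, with no concavity assumption.
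\end{abstract}

\section{Introduction}

In a large economy, some shocks hit many agents at once and others are personal. The usual model is a continuum of random variables that are independent given a $\sigma$-algebra $\cC$ of macro events, and one expects the personal part to vanish from every aggregate. Independence alone does not deliver this conclusion; see \cite{Doob}, \cite{Judd} and \cite{FG}. Sun \cite{Sun06} obtained it for independent processes that are measurable in a Fubini extension. Theorems 1 and 2 of Qiao, Sun and Zhang \cite{QSZ} give the conditional law and its converse, again in a Fubini extension, for countably generated $\cC$.\footnote{Results of \cite{QSZ} are numbered as in the arXiv version.} This is the form in which the law is applied today, for example in \cite{Nutz} and \cite{CS}.

Measurability in a Fubini extension cannot be read off from the distributions in a model. The existence theorems in \cite{Sun06}, \cite{SZ} and \cite{Pod} construct a suitable independent process, as a rule together with its sample space. In \cite{SZ} the agents form an extended Lebesgue interval, and in \cite{Pod} they form any saturated probability space; see also \cite{Green}. For a general process that is given in advance, Hammond and Sun \cite{HS06,HS08,HS21} obtain a Monte Carlo law and a \emph{one-way} Fubini extension, in which one must integrate over the sample space first. These do not give integrals of sample functions over the agents. Berti, Gori and Rigo \cite{BGR} obtain an exact law for a process with a prescribed distribution, but their probability is only finitely additive.

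Our main result, Theorem \ref{t:main}, starts from an arbitrary sample space, an arbitrary $\cC$, and a conditionally independent process whose probabilities on events of $\cC$ depend measurably on the agent. When the agents form a certain extension of the Lebesgue interval, fixed once and for all, each random variable can be changed on a null event so that the conditional exact law holds. The sample space and its measure are left as they are, and the Fubini extension becomes part of the conclusion. Theorem \ref{t:family} does the same for any number of processes at once. On this agent space, therefore, the one-way and two-way Fubini frameworks differ only in the choice of versions.

One would like to use any agent space. Saturation is necessary, and Theorem \ref{t:sat} shows that it is sufficient if one may choose the sample space. The strongest statement one could hope for prescribes both the saturated agent space and the sample space. Theorem \ref{t:zfc} proves that this statement is equivalent to a covering property of null sets, which holds under the continuum hypothesis and fails under Martin's axiom with $2^{\aleph_0}>\aleph_1$. We also show that versions cannot be avoided, and that Polish state spaces cannot be replaced by separable metric ones.

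Theorem 4 of \cite{QSZ}, which extends \cite{SY07}, gives each ex ante efficient allocation of a large economy an incentive compatible equivalent. It assumes concave utilities, conditionally independent signals, and a state that is revealed by the distribution of signals. Theorem \ref{t:ic} covers every feasible allocation, drops concavity, and replaces the two informational assumptions by a single weaker one.

Section \ref{s:law} contains the probabilistic results and Section \ref{s:econ} the application. The proofs are collected in the Appendix.

\section{Conditional Exact Law of Large Numbers and its Limits}\label{s:law}

\subsection{Basic Definitions}

The agents form a complete atomless probability space $(I,\cI,\lambda)$, so countable sets of agents are null. The sample space $(\Omega,\cF,P)$ is any complete probability space. Product $\sigma$-algebras such as $\cI\otimes\cC$ are not completed. Unless stated otherwise, $X$ is a Polish space with Borel $\sigma$-algebra $\cB$, and $\cM(X)$ is its space of Borel probability measures.

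A \emph{process} is a map $f:I\times\Omega\to X$ such that each $f_i=f(i,\cdot)$ is measurable.\footnote{If this holds only for almost all $i$, we redefine $f$ on a null set of agents.} Its sample functions are $f_\omega=f(\cdot,\omega)$. A process $g$ is a \emph{version} of $f$ if $g_i=f_i$ almost surely for every $i$.

\begin{definition}[\cite{Sun06}]
A probability space $(I\times\Omega,\cW,Q)$ extending the product space is a \emph{Fubini extension} if, for each $Q$-integrable function, both iterated integrals exist and equal its $Q$-integral. A \emph{Fubini process} is a process that is measurable in some Fubini extension.
\end{definition}

\begin{definition}
Let $f$ be a process and $\cC$ any sub-$\sigma$-algebra of $\cF$.
\begin{enumerate}
\item[(1)] $f$ is \emph{essentially pairwise conditionally independent} given $\cC$ if, for almost all $i$, the variables $f_i$ and $f_j$ are conditionally independent given $\cC$ for almost all $j$.
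\item[(2)] $f$ is \emph{event-wise measurable on} $\cC$ if $i\mapsto P(C\cap f_i^{-1}(B))$ is $\cI$-measurable for all $C\in\cC$ and $B\in\cB$. When $\cC=\cF$ we just say \emph{event-wise measurable}, following \cite{HS08}.
\item[(3)] Let $\mu:I\times\Omega\to\cM(X)$ be $\cI\otimes\cF$-measurable. Then $f$ \emph{obeys the exact law with} $\mu$ if almost every $f_\omega$ is $\cI$-measurable and, for each $A\in\cI$, almost every $\omega$ satisfies
\begin{equation}\label{e:law}
\lambda\big(A\cap f_\omega^{-1}(B)\big)=\int_A\mu_{i\omega}(B)\,d\lambda(i)\qquad\text{for all }B\in\cB .
\end{equation}
\end{enumerate}
\end{definition}

A process with a Fubini version is clearly event-wise measurable. For trivial $\cC$, condition (2) says only that the distribution of $f_i$ is measurable in $i$.

\subsection{Antecedent Results}\label{ss:ante}

Let $f$ be event-wise measurable. By the $\pi$-$\lambda$ theorem,
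\begin{equation}\label{e:Q}
Q_f(E)=\int_I P\{\omega:(i,\omega,f(i,\omega))\in E\}\,d\lambda(i)
\end{equation}
defines a probability on $\cI\otimes\cF\otimes\cB$ with marginal $\lambda\otimes P$. This is the one-way construction of \cite{HS06,HS21}. A regular conditional distribution $\mu$ of the last coordinate given $\cI\otimes\cF$ will be called the \emph{kernel} of $f$. It is determined almost everywhere by
\begin{equation}\label{e:ker}
\int_A P\big(F\cap f_i^{-1}(B)\big)\,d\lambda=\int_{A\times F}\mu_{i\omega}(B)\,d(\lambda\otimes P)\qquad(A\in\cI,\ F\in\cF,\ B\in\cB).
\end{equation}
All versions of $f$ have the same kernel. The kernel of a Fubini process is its regular conditional distribution given $\cI\otimes\cF$. The next lemma is essentially contained in Theorem 1 of \cite{HS08} and Lemma 1 of \cite{QSZ}.

\begin{lemma}\label{l:rcd}
Suppose that the kernel $\mu$ of $f$ is $\cI\otimes\cD$-measurable, where $\cD\subseteq\cF$ is countably generated. Then $\mu_i$ is a regular conditional distribution of $f_i$ given $\cD$ for almost all $i$, and $f$ is essentially pairwise conditionally independent given $\cD$.
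\end{lemma}

We recognize Fubini processes by the following criterion. For independent processes, a criterion of this kind underlies the constructions in \cite{Pod}. A countable family of processes is always regarded as one process into the product space.

\begin{proposition}\label{p:crit}
An event-wise measurable process is a Fubini process if and only if it obeys the exact law with its kernel. A family of processes is measurable in a common Fubini extension if and only if each countable subfamily is a Fubini process.
\end{proposition}

\subsection{Conditional Exact Law of Large Numbers}\label{ss:main}

Lemma \ref{l:agents} in the Appendix constructs, in ZFC, a complete atomless extension
\[
\mathbf I^*=([0,1],\cI^*,\lambda^*)
\]
of the Lebesgue unit interval. It does not depend on any sample space or process. A process that satisfies the hypotheses of the next theorem for Lebesgue measure also satisfies them for $\lambda^*$.

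\begin{theorem}\label{t:main}
Let $(\Omega,\cF,P)$ be any sample space and $\cC$ any sub-$\sigma$-algebra of $\cF$. Let $f$ be event-wise measurable on $\cC$ and essentially pairwise conditionally independent given $\cC$.
\begin{enumerate}
\item[(1)] On any agent space, $f$ is event-wise measurable and has an $\cI\otimes\cC$-measurable kernel $\mu$. A version of $f$ obeys the exact law with $\mu$ if and only if it is a Fubini process.
\item[(2)] On the agent space $\mathbf I^*$, such a version exists. It can be chosen so that, in addition, \eqref{e:law} holds for every $\omega$ and every Lebesgue measurable $A$.
\end{enumerate}
\end{theorem}

If $f$ is already a Fubini process, then $\mu$ is its regular conditional distribution given $\cI\otimes\cC$. Thus part (1) contains Theorem 1 of \cite{QSZ} and frees it from countable generation. The substance of the theorem is part (2). We deduce it from the following result, which involves no independence assumption.

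\begin{theorem}\label{t:family}
Let $(f^\gamma)_{\gamma\in\Gamma}$ be a family, of any cardinality, of Polish valued processes with agent space $\mathbf I^*$ and a common sample space. The $f^\gamma$ have versions that are measurable in one Fubini extension if and only if every finite subfamily is event-wise measurable.
\end{theorem}

For example, the family may consist of all the real processes measurable in a given one-way Fubini extension.

Our versions rely on the axiom of choice. They preserve all joint distributions, but they alter the sample functions substantially. A familiar example, in the spirit of \cite{Doob} and \cite{Judd}, shows that such alteration is unavoidable.

\begin{example}
Let $\Omega$ consist of the $\omega\in\{0,1\}^I$ with countable support. This set meets every nonempty set of the product $\sigma$-algebra, so it carries a probability under which the coordinates are independent fair coins. Every sample function vanishes almost everywhere. No extension of $\lambda$ or $P$ can make the sample mean equal to $1/2$.
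\end{example}

The restriction on the state space is also needed.

\begin{proposition}\label{p:polish}
On every agent space there is an event-wise measurable process, with values in a separable metric space and essentially pairwise conditionally independent given a countably generated $\sigma$-algebra, that has no Fubini version.
\end{proposition}

\subsection{Converse Conditional Exact Law of Large Numbers}\label{ss:conv}

For general $\cC$, the converse in Theorem 2 of \cite{QSZ} takes the following form.

\begin{proposition}\label{p:conv}
A Fubini process obeys the exact law with some $\cI\otimes\cC$-measurable $\mu$ if and only if it is essentially pairwise conditionally independent given some countably generated sub-$\sigma$-algebra of $\cC$.
\end{proposition}

One cannot always condition on $\cC$ itself. So countable generation, which is superfluous in Theorem 1 of \cite{QSZ}, cannot be deleted from Theorem 2 there.

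\begin{example}
By Theorem \ref{t:main}, there is a Fubini process $f$ whose variables are mutually independent symmetric signs. It obeys the exact law with a constant $\mu$. Let $\cC$ be generated by all the products $f_if_j$. Reversing all signs preserves the joint distribution and these products, so $\E(f_i|\cC)=0$. But $\E(f_if_j|\cC)=f_if_j\ne0$. Hence no pair is conditionally independent given $\cC$.
\end{example}

\subsection{General Agent Spaces}\label{ss:sat}

Call a measurable subset of a probability space \emph{separable} if the $\sigma$-algebra restricted to it is countably generated modulo null sets. The space is \emph{saturated} if every separable subset is null. Atomless Loeb spaces are examples; see \cite{HK} and \cite{KS}. The next theorem extends the existence result of \cite{Pod} from independent processes to all distributions satisfying an obviously necessary condition.

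\begin{theorem}\label{t:sat}
The following are equivalent.
\begin{enumerate}
\item[(1)] $(I,\cI,\lambda)$ is saturated.
\item[(2)] Let $X$ be any Polish space and $P_0$ any probability on the product $\sigma$-algebra of $X^I$ such that $i\mapsto P_0(\omega_i\in B,\ \omega_j\in B')$ is measurable for all $j\in I$ and $B,B'\in\cB$. Then $P_0$ has an extension under which the coordinate process is a Fubini process.
\end{enumerate}
\end{theorem}

It remains to prescribe both spaces. Podczeck \cite{Pod} related the existence of independent Fubini processes to coverings by null sets, and observed that set theory can obstruct it for a given pair of saturated spaces. For our question there is an exact answer. Powers of $\{0,1\}$ carry the completed fair coin measure, and $\omega_1$ is the first uncountable ordinal.

\begin{theorem}\label{t:zfc}
The following are equivalent.
\begin{enumerate}
\item[(1)] For every saturated agent space and every sample space, every event-wise measurable process has a Fubini version.
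\item[(2)] For $I=\{0,1\}^{\omega_1}$ and $\Omega=\{0,1\}^I$, the coordinate process has a Fubini version.
\item[(3)] $\{0,1\}^{\omega_1}$ is a union of $\aleph_1$ null sets.
\end{enumerate}
They are true under the continuum hypothesis, and false under Martin's axiom with $2^{\aleph_0}>\aleph_1$.
\end{theorem}

\section{Feasibility and incentive compatibility}\label{s:econ}

\subsection{The information structure}

The model is that of Section 3 of \cite{QSZ}. Signals lie in a finite set $T^0$. The set $T$ of signal profiles $t:I\to T^0$ is closed under the operation $t\mapsto(t_{-i},q)$ that replaces $t_i$ by $q$. These operations and the coordinates are measurable for a $\sigma$-algebra $\cT$ on $T$. The state $s$ lies in a Polish space $S$, and $P$ is a probability on $S\times T$ with marginal $P^T$. We fix a Fubini extension, for $\lambda$ and the completion of $P^T$, in which the signal process $f(i,t)=t_i$ is measurable. Our only further assumption on information is the following.

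\medskip\noindent
{\it {\bf A1.} There is a countable set $J\subseteq I$ such that $s$ and $t$ are conditionally independent given $t_J=(t_j)_{j\in J}$.}
\medskip

This holds automatically if $\cT$ is generated by the signals up to null sets, because the conditional distribution of $s$ given $\cT$ then depends on countably many of them.

It also follows from the assumptions of \cite{QSZ}. Those make $s$ almost surely a Borel function of $\lambda f_t^{-1}$, as shown at the start of the proof of Theorem 4 there. The signals are trivially conditionally independent given the $\sigma$-algebra that they generate. Applying Theorem \ref{t:main}(1) to this $\sigma$-algebra shows that $\lambda f_t^{-1}$, and hence $s$, is almost surely a function of countably many signals.

\subsection{The large private information economy}

There are $m$ goods and an integrable endowment $e:I\to\R^m_+$. Agent $i$ has utility $u(i,z,s)$ from the bundle $z$ in state $s$.

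\medskip\noindent
{\it {\bf A2.} Each $u(i,\cdot,\cdot)$ is Borel measurable, and $u(i,z,s)\ge u(i,0,s)\ge0$.}

\begin{definition}
An \emph{allocation} is a map $x:I\times T\to\R^m_+$ that is integrable in the Fubini extension and has $\cT$-measurable sections $x_i$. It is \emph{feasible} if $\int_Ix(i,t)\,d\lambda=\int_Ie\,d\lambda$ for almost all $t$. It is \emph{incentive compatible} if, for almost all $i$ and all $q,q'\in T^0$,
\[
\int_{\{t_i=q\}}u(i,x_i(t),s)\,dP\ \ge\ \int_{\{t_i=q\}}u(i,x_i(t_{-i},q'),s)\,dP .
\]
Two allocations are \emph{utility equivalent} if they give almost every agent the same expected utility.
\end{definition}

\begin{theorem}\label{t:ic}
Under {\bf A1} and {\bf A2}, for every feasible allocation $x$ there is a feasible, incentive compatible allocation $y$ such that $(y_i,s)$ and $(x_i,s)$ have the same distribution for almost all $i$. The same $y$ works for all utilities satisfying {\bf A2}.
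\end{theorem}

A feasible allocation is \emph{ex ante efficient} if no feasible allocation gives almost everyone higher expected utility. It is in the \emph{ex ante core} if no non-null coalition can do this for its members out of its own endowment. Both properties depend only on expected utilities, so we obtain the following strengthening of Theorem 4(1) of \cite{QSZ}.

\begin{corollary}
Under {\bf A1} and {\bf A2}, every ex ante efficient (core) allocation is utility equivalent to an incentive compatible, ex ante efficient (core) allocation.
\end{corollary}

Assumption {\bf A1} cannot simply be omitted.

\begin{proposition}\label{p:parity}
There is an economy with two states, strictly concave increasing utilities, and signals that are independent given the state, in which some ex ante efficient allocation is not utility equivalent to any feasible, incentive compatible allocation.
\end{proposition}

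\section{Appendix}

We use three standard facts. ``Uniform'' means uniformly distributed on $[0,1]$.

\begin{enumerate}
\item[(F1)] A Polish valued map that is measurable for the $\sigma$-algebra generated by a family of sets is measurable for the one generated by some countable subfamily. In particular, an $\cI\otimes\cC$-measurable kernel is $\cA\otimes\cD$-measurable for some countably generated $\cA\subseteq\cI$ and $\cD\subseteq\cC$.
\item[(F2)] For each Polish $X$ there is a Borel map $\Phi:\cM(X)\times[0,1]\to X$ such that $\Phi(\nu,V)$ has distribution $\nu$ when $V$ is uniform \cite[Lemma 3.22]{Kal}. The Dirac measures form a closed set, so we may require $\Phi(\delta_x,v)=x$ for all $v$.
\item[(F3)] On a saturated space, each countably generated sub-$\sigma$-algebra is independent of some uniform random variable \cite{HK,KS}.
\end{enumerate}

A countable union of separable sets is separable. Hence $\Omega$ is a disjoint union $\Omega_0\cup\Omega_1$, where $\Omega_0$ is separable and $\Omega_1$ is either empty or saturated under the normalized measure. We write $I=I_0\cup I_1$ in the same way.

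\subsection{Proofs of the results in Subsection \ref{ss:ante}}

\pf{Proof of Lemma \ref{l:rcd}} Since $A$ is arbitrary in \eqref{e:ker}, for fixed $F$ and $B$ we have $P(F\cap f_i^{-1}(B))=\int_F\mu_i(B)\,dP$ for almost all $i$. Letting $F$ and $B$ run through countable algebras generating $\cD$ and $\cB$ gives the first assertion. Now fix $j$ and apply that assertion to $\cD\vee\sigma(f_j)$. For almost all $i$, the conditional distribution of $f_i$ given $\cD\vee\sigma(f_j)$ is $\mu_i$, which is $\cD$-measurable. So $f_i$ and $f_j$ are conditionally independent given $\cD$. \qed

\pf{Proof of Proposition \ref{p:crit}} Let $f$ be a Fubini process with kernel $\mu$. Almost every $f_\omega$ is measurable, since $\cB$ is countably generated. Reversing the order of integration on both sides of \eqref{e:ker} gives
\[
\int_F\lambda\big(A\cap f_\omega^{-1}(B)\big)\,dP=\int_F\int_A\mu_{i\omega}(B)\,d\lambda\,dP\qquad(F\in\cF).
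\]
So the integrands agree almost surely, simultaneously for all $B$ in a countable generating algebra. This yields \eqref{e:law}.

Conversely, suppose that $f$ obeys the exact law with its kernel $\mu$. For $E\in\cI\otimes\cF\otimes\cB$, put $\widehat E=\{(i,\omega):(i,\omega,f(i,\omega))\in E\}$. These sets form the $\sigma$-algebra $\cW_f$ generated by $\cI\otimes\cF$ and $f$. The formula $Q(D)=\int_IP(D_i)\,d\lambda$ defines a probability on $\cW_f$ that extends $\lambda\otimes P$, and $Q(\widehat E)=Q_f(E)$.

Fix $E$, and choose a countable algebra generating some $\cA\subseteq\cI$ with $E\in\cA\otimes\cF\otimes\cB$. Almost surely \eqref{e:law} holds for all $A$ in that algebra. For such $\omega$, the map $i\mapsto(i,f(i,\omega))$ has distribution $\lambda(di)\mu_{i\omega}(dx)$ on $\cA\otimes\cB$. Therefore
\[
\lambda(\widehat E_\omega)=\int_I\mu_{i\omega}(E_{i\omega})\,d\lambda .
\]
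The right side is measurable in $\omega$ and has expectation $Q_f(E)$. Thus indicator functions have the Fubini property. It passes to integrable functions by monotone convergence, and to the completion of $Q$ because $\lambda$ and $P$ are complete.

For a family, the union of the $\sigma$-algebras $\cW_f$ over its countable subfamilies $f$ is a $\sigma$-algebra. If each such $f$ is a Fubini process, the same formula for $Q$ makes this union a Fubini extension. The other implication is immediate. \qed

\medskip
We also need the fact that separable sets carry no individual risk. For independent processes this is well known; see \cite{FG}, \cite{Sun06} and \cite{Pod}.

\begin{lemma}\label{l:sep}
Let $f$ be event-wise measurable with kernel $\mu$, and put $a(i,\omega)=\Phi(\mu_{i\omega},0)$. Then $\mu=\delta_a$ almost everywhere on $I\times\Omega_0$, and for almost all $i$ we have $f_i=a_i$ almost surely on $\Omega_0$. If $f$ is a Fubini process, then also $\mu=\delta_a$ almost everywhere on $I_0\times\Omega$.
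\end{lemma}

\pf{Proof} Choose a countably generated $\cD$ that contains $\Omega_0$, generates $\cF$ on $\Omega_0$ modulo null sets, and makes $\mu$ measurable for $\cI\otimes\cD$. On $\Omega_0$, the conditional distribution of $f_i$ given $\cD$ is $\delta_{f_i}$. By Lemma \ref{l:rcd}, it is also $\mu_i$ for almost all $i$. This proves the first two assertions, without using that $\lambda$ is atomless. The kernel of a Fubini process is its conditional distribution given $\cI\otimes\cF$, which treats the two factors symmetrically. Exchanging them gives the last assertion. \qed

\subsection{Proofs of the results in Subsections \ref{ss:main} and \ref{ss:conv}}

We first construct $\mathbf I^*$. The method is that of the nonseparable extensions of Lebesgue measure in \cite{KO} and \cite{SZ}, together with Hausdorff's device for producing $2^{\mathfrak c}$ independent functions on a set of size $\mathfrak c=2^{\aleph_0}$. Property (c) provides a set of the kind that Sierpi\'nski \cite{Sie} obtained for Lebesgue measure from the continuum hypothesis. Let $L=[0,1]\times[0,1]^{[0,1]}$, and call its elements \emph{labels}.

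\begin{lemma}\label{l:agents}
There are a complete atomless extension $\mathbf I^*=([0,1],\cI^*,\lambda^*)$ of the Lebesgue interval, random variables $(V_\ell)_{\ell\in L}$ on it, and countable sets $K_i\subseteq[0,1]$ for $i\in[0,1]$, such that:
\begin{enumerate}
\item[(a)] the $V_\ell$ are independent and uniform;
\item[(b)] for each countably generated $\cA\subseteq\cI^*$ there is a countable $K(\cA)\subseteq[0,1]$ such that the family $\{V_{(u,p)}:u\notin K(\cA)\}$ is independent of $\cA$;
\item[(c)] each $u\in[0,1]$ belongs to $K_i$ for $\lambda^*$-almost all $i$.
\end{enumerate}
\end{lemma}

\pf{Proof} Take a countable $K\subseteq[0,1]$, countably many distinct pairs $(u_n,r_n)\in[0,1]\times[0,1]^K$, and numbers $z_n\in[0,1]$. Define $y:L\to[0,1]$ by $y(u,p)=z_n$ if $(u,p|_K)=(u_n,r_n)$, and $y(u,p)=0$ if there is no such $n$. The set $Y$ of all functions obtained in this way has cardinality $\mathfrak c$. Countably many distinct labels remain distinct when their second components are restricted to a suitable countable $K$. Hence every $[0,1]$-valued function on a countable set of labels extends to a member of $Y$.

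By a classical result of Luzin and Sierpi\'nski, $[0,1]$ can be partitioned into $\mathfrak c$ sets of outer Lebesgue measure one. Index them as $(R_y)_{y\in Y}$. For $i\in R_y$, put
\[
V_\ell(i)=y(\ell),\qquad K_i=\{u:y(u,p)\neq0\text{ for some }p\},\qquad \tau(i)=(i,y).
\]
Each $K_i$ is countable.

Let $\nu$ be the product of Lebesgue measures on the product $\sigma$-algebra of $[0,1]\times[0,1]^L$. Suppose that $\nu(E)>0$. The set $E$ depends only on the first coordinate and a countable set $L'$ of labels. By Fubini's theorem, its section at some $z\in[0,1]^{L'}$ has positive Lebesgue measure. Extend $z$ to $y\in Y$. The section meets $R_y$, so $\tau^{-1}(E)\ne\emptyset$.

It follows that $\lambda^*(\tau^{-1}(E))=\nu(E)$ is well defined and countably additive. Let $\cI^*$ be the completion of its domain. Then $\lambda^*$ extends Lebesgue measure, so it is atomless, and (a) holds. Up to a null set, each member of $\cI^*$ depends only on $i$ and countably many $V_\ell$, which gives (b). Finally $V_{(u,0)}\ne0$ almost everywhere, which gives (c). \qed

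\medskip
Property (c) will let us replace almost all of each sample function while changing each random variable only on a null event. The difficulty with a large family is to give independent noise to more processes than there are labels. We let each process use its own original sample function as part of its label, and show that labels coincide only where no fresh noise is needed.

\pf{Proof of Theorem \ref{t:family}} Necessity is clear. For sufficiency, identify each state space with a Borel subset of $[0,1]$. It is enough to find $[0,1]$-valued versions, since we can compose them with Borel retractions onto these subsets. So let every $f^\gamma$ take values in $X=[0,1]$. By the hypothesis and the $\pi$-$\lambda$ theorem, formula \eqref{e:Q} for the whole family defines a probability $Q$ on $\cI^*\otimes\cF\otimes\cB^{\otimes\Gamma}$. In particular, countable subfamilies are event-wise measurable. Write the points of this space as $(i,\omega,x)$, and well-order $\Gamma$.

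\smallskip
\emph{Step 1: representation by independent noise.} Let $\rho_\gamma$ be a regular conditional distribution under $Q$ of $x_\gamma$ given $(i,\omega,(x_\beta)_{\beta<\gamma})$. By (F1), it depends on $x$ only through a countable set $\Gamma_\gamma$ of predecessors of $\gamma$. Let $D_\gamma$ be the set where $\rho_\gamma$ is not a Dirac measure. Fix a version of $Q(D_\gamma|\cF)$, and let $H_\gamma\in\cF$ be the event where it is positive. Then, for $F\in\cF$,
\begin{equation}\label{e:H}
Q\big(D_\gamma\cap\{\omega\in F\}\big)=0\quad\Longleftrightarrow\quad P(F\cap H_\gamma)=0 .
\end{equation}
For $v\in[0,1]^\Gamma$, define measurable functions recursively by
\begin{equation}\label{e:Psi}
\Psi_\gamma(i,\omega,v)=\Phi\Big(\rho_\gamma\big(i,\omega,(\Psi_\beta(i,\omega,v))_{\beta\in\Gamma_\gamma}\big),\ \one_{H_\gamma}(\omega)\,v_\gamma\Big).
\end{equation}

Give $(i,\omega,v)$ the product of $\lambda^*$, $P$ and Lebesgue measures. We claim that $(i,\omega,(\Psi_\gamma)_\gamma)$ has distribution $Q$, and argue by transfinite induction. Distributions are determined by finite dimensional marginals, so we may assume that $(i,\omega,(\Psi_\beta)_{\beta<\gamma})$ has the correct distribution. The variable $v_\gamma$ is independent of this vector. On $H_\gamma$, the conditional distribution of $\Psi_\gamma$ given the vector is therefore $\rho_\gamma$. Off $H_\gamma$ the same is true, because there $\rho_\gamma$ is almost surely a Dirac measure by \eqref{e:H}. This proves the claim.

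\smallskip
\emph{Step 2: separation of sample functions.} We show that, for $\beta<\gamma$,
\begin{equation}\label{e:distinct}
f^\beta_\omega\ne f^\gamma_\omega\ \text{ as elements of }[0,1]^{[0,1]},\quad\text{for almost all }\omega\in H_\gamma .
\end{equation}
Let $F$ be a measurable hull of the possibly nonmeasurable set $Z=\{\omega:f^\beta_\omega=f^\gamma_\omega\}$. For each $i$, the event $F\cap\{f^\beta_i\ne f^\gamma_i\}$ is disjoint from $Z$, hence null. So $x_\gamma=x_\beta$ holds $Q$-almost everywhere on $\{\omega\in F\}$, and there $\rho_\gamma=\delta_{x_\beta}$ almost everywhere. By \eqref{e:H}, $P(F\cap H_\gamma)=0$, which proves \eqref{e:distinct}.

\smallskip
\emph{Step 3: the versions.} Since $\Omega_1$ contains no atom, there is a measurable $\theta:\Omega_1\to[0,1]$ whose fibers are null. For $\omega\in\Omega_1$, define the label $\ell_\gamma(\omega)=(\theta(\omega),f^\gamma_\omega)$. Let $a^\gamma$ be the function that Lemma \ref{l:sep} associates with $f^\gamma$. Put
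\[
g^\gamma(i,\omega)=
\begin{cases}
a^\gamma(i,\omega)&\text{if }\omega\in\Omega_0,\\[2pt]
\Psi_\gamma\big(i,\omega,(V_{\ell_\beta(\omega)}(i))_{\beta\in\Gamma}\big)&\text{if }\omega\in\Omega_1\text{ and }\theta(\omega)\in K_i,\\[2pt]
f^\gamma(i,\omega)&\text{otherwise.}
\end{cases}
\]
For each $i$, the second case occurs only on a null event. By Lemma \ref{l:sep}, $g^\gamma_i=f^\gamma_i$ almost surely for almost all $i$. For the remaining $i$, reset $g^\gamma_i=f^\gamma_i$; this changes each sample function only on a null set. Then $g^\gamma$ is a version of $f^\gamma$.

\smallskip
\emph{Step 4: the exact law.} Every countable subset of $\Gamma$ lies in a countable $\Lambda$ with $\Gamma_\gamma\subseteq\Lambda$ for all $\gamma\in\Lambda$. By Proposition \ref{p:crit}, it suffices to show for such $\Lambda$ that $g^\Lambda=(g^\gamma)_{\gamma\in\Lambda}$ obeys the exact law with its kernel $\mu$. By Step 1, we may take $\mu_{i\omega}$ to be the distribution of $\Psi_\Lambda(i,\omega,\cdot)=(\Psi_\gamma(i,\omega,\cdot))_{\gamma\in\Lambda}$ under product Lebesgue measure.

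Almost everywhere on $[0,1]\times\Omega_0$, the marginals of $\mu$ are the measures $\delta_{a^\gamma}$. So \eqref{e:law} holds for $g^\Lambda$ at almost every $\omega\in\Omega_0$.

Now fix $A\in\cI^*$. Choose a countably generated $\cA$ containing $A$ such that $\Psi_\Lambda$ is $\cA\otimes\cF\otimes\cB^{\otimes\Gamma}$-measurable. By induction from \eqref{e:Psi}, $\Psi_\Lambda(i,\omega,v)$ depends on $v$ only through the coordinates in
\[
\Lambda(\omega)=\{\gamma\in\Lambda:\omega\in H_\gamma\}.
\]
For almost every $\omega\in\Omega_1$ we have $\theta(\omega)\notin K(\cA)$, and by \eqref{e:distinct} the labels $\ell_\gamma(\omega)$, $\gamma\in\Lambda(\omega)$, are distinct. Fix such an $\omega$. By Lemma \ref{l:agents}, the variables $V_{\ell_\gamma(\omega)}$, $\gamma\in\Lambda(\omega)$, are independent, uniform, and jointly independent of $\cA$. Moreover $\theta(\omega)\in K_i$ for almost all $i$, so the second case in Step 3 applies to almost all agents. Hence $g^\Lambda_\omega$ is measurable, and for every Borel $B\subseteq[0,1]^\Lambda$,
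\[
\lambda^*\big(A\cap(g^\Lambda_\omega)^{-1}(B)\big)=\int_A\int\one_B\big(\Psi_\Lambda(i,\omega,v)\big)\,dv\,d\lambda^*=\int_A\mu_{i\omega}(B)\,d\lambda^* .
\]
This is the exact law. \qed

\pf{Proof of Theorem \ref{t:main}} (1) Fix $B\in\cB$ and put $r_i=\one_B(f_i)-P(f_i\in B|\cC)$. We claim that, for each $\xi\in L^2(P)$, $\E(\xi r_i)=0$ for almost all $i$. Otherwise $Z=\{i:|\E(\xi r_i)|>\varepsilon\}$ has positive outer measure for some $\varepsilon>0$. Delete a null set from $Z$ so that each remaining $r_i$ is orthogonal to almost all $r_j$. We can then choose $i_1,i_2,\dots\in Z$ successively with the $r_{i_n}$ pairwise orthogonal. Their norms are at most one, which contradicts Bessel's inequality.

Given $F\in\cF$, take $\xi=\one_F-P(F|\cC)$. This is orthogonal to every bounded $\cC$-measurable variable, so the claim gives
\begin{equation}\label{e:proj}
P\big(F\cap f_i^{-1}(B)\big)=\E\big[P(F|\cC)\,\one_B(f_i)\big]\qquad\text{for almost all }i .
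\end{equation}
The right side is measurable in $i$, as one sees by approximating $P(F|\cC)$ with simple $\cC$-measurable functions. So $f$ is event-wise measurable.

Let $\mu$ be a regular conditional distribution under $Q_f$ of the last coordinate given $\cI\otimes\cC$. The integral of \eqref{e:proj} over $A$ equals
\[
\int_A\E\big[P(F|\cC)\,\mu_i(B)\big]\,d\lambda=\int_A\E\big[\one_F\,\mu_i(B)\big]\,d\lambda .
\]
Thus $\mu$ satisfies \eqref{e:ker}. The remaining assertion follows from Proposition \ref{p:crit}.

(2) Theorem \ref{t:family} gives a Fubini version $g$. Outside a null event $N$, the function $g_\omega$ is measurable and satisfies \eqref{e:law} for all intervals with rational endpoints, hence for all Lebesgue measurable $A$. Choose a countably generated $\cA$ that contains the Borel sets and makes $\mu$ measurable for $\cA\otimes\cF$. By Lemma \ref{l:agents}, some uniform $V$ is independent of $\cA$. For $\omega\in N$, redefine $g(i,\omega)=\Phi(\mu_{i\omega},V(i))$. The new process is still a version and still obeys the exact law. It now satisfies \eqref{e:law} for Lebesgue measurable $A$ on $N$ as well. \qed

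\pf{Proof of Proposition \ref{p:polish}} Dubins and Freedman \cite{DF} constructed a separable metric space $X$ and an exchangeable probability $\pi$ on $X^{\mathbb N}$ that is not a mixture of distributions of i.i.d.\ sequences. Give every sequence of distinct coordinates of $X^I$ the distribution $\pi$. This is consistent by exchangeability. It defines a probability on the product $\sigma$-algebra, since countably many sets involve only countably many coordinates. Complete it, and let $f$ be the coordinate process.

Each function $i\mapsto P(F\cap f_i^{-1}(B))$ is constant off a countable set, so $f$ is event-wise measurable. Conditional independence follows from (F1) and Lemma \ref{l:rcd}, applied in the metric completion of $X$.

Suppose that $g$ is a Fubini version, and let $\nu_\omega=\lambda g_\omega^{-1}$. For bounded random variables $\xi$ we have $\E[\xi\,\nu(B)]=\int_I\E[\xi\,\one_B(g_i)]\,d\lambda$. Using this $n$ times gives
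\[
\E\prod_{k=1}^n\nu(B_k)=\int_I\!\cdots\!\int_IP(g_{i_1}\in B_1,\dots,g_{i_n}\in B_n)\,d\lambda(i_n)\cdots d\lambda(i_1).
\]
Finite sets of agents are null, so the right side is $\pi(B_1\times\dots\times B_n\times X\times\cdots)$. Thus $\pi$ is the mixture of the powers $\nu_\omega^{\mathbb N}$, a contradiction. \qed

\pf{Proof of Proposition \ref{p:conv}} Suppose that a Fubini process obeys the exact law with an $\cI\otimes\cC$-measurable $\mu$. Integrating \eqref{e:law} over $F$ shows that $\mu$ is its kernel, and we apply (F1) and Lemma \ref{l:rcd}. The other direction follows from Theorem \ref{t:main}(1). \qed

\subsection{Proofs of the results in Subsection \ref{ss:sat}}

The first proof gives full measure to sets of well behaved sample functions, as is done in \cite{Doob}, \cite{Judd} and \cite{Pod}. The second adapts the covering arguments of \cite{Pod}.

\pf{Proof of Theorem \ref{t:sat}} Assume (1). Let $f$ be the coordinate process and $\cF_0$ the product $\sigma$-algebra. Consider those $\xi\in L^2(P_0)$ for which $i\mapsto\E[\xi\one_B(f_i)]$ is measurable for every $B$. They form a closed subspace that contains all the $\one_{B'}(f_j)$ and everything orthogonal to them. So $f$ is event-wise measurable (compare \cite{HS08}). By (F1), we can choose its kernel $\mu$ to be $\cA_0\otimes\sigma(f_j:j\in J_0)$-measurable, with $\cA_0$ countably generated and $J_0$ countable.

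For each countably generated $\cA$ with $\cA_0\subseteq\cA\subseteq\cI$, let $G_\cA$ be the set of $\cI$-measurable $\omega\in X^I$ that satisfy \eqref{e:law} for all $A\in\cA$. We show that $G_\cA$ meets every nonempty $F\in\cF_0$. Let $F$ depend only on a countable set $J\supseteq J_0$. Pick $\omega'\in F$, and use (F3) to pick a uniform $V$ independent of $\cA$. Put $\omega_i=\omega'_i$ for $i\in J$, and $\omega_i=\Phi(\mu_{i\omega'},V(i))$ otherwise. Then $\omega\in F$ and $\mu_{i\omega}=\mu_{i\omega'}$ for all $i$. Since $J$ is null, $\omega\in G_\cA$.

Any countable intersection of sets $G_\cA$ contains another such set. So the sets that are disjoint from some $G_\cA$ form a $\sigma$-ideal $\mathcal N$, and $\mathcal N\cap\cF_0=\{\emptyset\}$. Hence
\[
P(F\triangle N)=P_0(F)\qquad(F\in\cF_0,\ N\in\mathcal N)
\]
defines an extension of $P_0$, which we complete. Each event agrees almost surely with one in $\cF_0$, so $f$ remains event-wise measurable with kernel $\mu$. Each $G_\cA$ now has probability one, and Proposition \ref{p:crit} gives (2).

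Conversely, apply (2) to independent fair coins. By Theorem \ref{t:main}(1) with trivial $\cC$, the kernel of the resulting Fubini process is the fair coin distribution. It is not a Dirac measure, so $I_0$ is null by Lemma \ref{l:sep}. \qed

\pf{Proof of Theorem \ref{t:zfc}} $(3)\Rightarrow(1)$. By (F3) and transfinite recursion, every saturated space carries $\aleph_1$ independent uniform variables. It therefore has a measure preserving map into $\{0,1\}^{\omega_1}$, and by (3) it is a union of $\aleph_1$ null sets. So there are maps $\alpha:I\to\omega_1$ and $\beta:\Omega_1\to\omega_1$ with null fibers. Let $(V_\xi)_{\xi<\omega_1}$ be independent uniform variables on $I$. Given $f$, with $\mu$ and $a$ as in Lemma \ref{l:sep}, put
\[
g(i,\omega)=
\begin{cases}
a(i,\omega)&\text{if }\omega\in\Omega_0,\\
\Phi\big(\mu_{i\omega},V_{\beta(\omega)}(i)\big)&\text{if }\omega\in\Omega_1\text{ and }\beta(\omega)\le\alpha(i),\\
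f(i,\omega)&\text{otherwise.}
\end{cases}
\]
Proper initial segments of $\omega_1$ are countable. Hence the second case occurs with probability zero for each $i$, and for almost all agents at each $\omega\in\Omega_1$. After resetting $g_i=f_i$ for a null set of agents, $g$ is a version of $f$ with measurable sample functions.

Fix $A\in\cI$, and choose a countably generated $\cA$ containing $A$ such that $\mu$ is $\cA\otimes\cF$-measurable. For rational $r$, the functions $\one_{\{V_\xi\le r\}}-r$ are pairwise orthogonal. Apply Bessel's inequality to the indicators of a countable algebra generating $\cA$. It shows that $V_\xi$ is independent of $\cA$ for all but countably many $\xi$. Thus $V_{\beta(\omega)}$ is independent of $\cA$ for almost all $\omega\in\Omega_1$, and $g$ satisfies \eqref{e:law} at these $\omega$. Lemma \ref{l:sep} covers $\Omega_0$, and Proposition \ref{p:crit} shows that $g$ is a Fubini process.

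$(1)\Rightarrow(2)$. The space $\{0,1\}^{\omega_1}$ is saturated, since any countably many measurable sets are jointly independent of some coordinate. The coordinate process on $\{0,1\}^I$ is event-wise measurable, with the fair coin as kernel, by Theorem \ref{t:main}(1).

$(2)\Rightarrow(3)$. Let $g$ be a Fubini version and put $D_\omega=g_\omega^{-1}(\{1\})$. For each of the $\aleph_1$ finite dimensional cylinders $A\subseteq I$, there is a null event $N_A$ outside which $D_\omega\in\cI$ and $\lambda(A\cap D_\omega)=\lambda(A)/2$. If some $\omega$ avoided every $N_A$, this identity would hold for all $A\in\cI$. Taking $A=I$ and $A=D_\omega$ would give both $\lambda(D_\omega)=1/2$ and $\lambda(D_\omega)=0$. So the $N_A$ cover $\{0,1\}^I$. Enlarge each to a null set that depends on countably many coordinates. Together they depend on at most $\aleph_1$ coordinates, which gives (3).

Under the continuum hypothesis, the fibers of the projection onto a countably infinite set of coordinates witness (3). Now assume Martin's axiom and $2^{\aleph_0}>\aleph_1$. The measurable closed sets of positive measure, ordered by inclusion, satisfy the countable chain condition. Those that avoid a given null set are dense in this order. Given $\aleph_1$ null sets, some filter meets all the corresponding dense sets. By compactness its members have a common point, which lies in none of the null sets. So (3) fails. \qed

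\subsection{Proofs of the results in Section \ref{s:econ}}

\pf{Proof of Theorem \ref{t:ic}} Where the signals contain individual noise, we use countably many of them to simulate $x$. Where they contain none, a false report can be detected.

\smallskip
\emph{Step 1: the two regions.} Apply Theorem \ref{t:main}(1) to the signal process and the $\sigma$-algebra generated by all the signals. By (F1), the kernel depends on only countably many signals. Enlarging $J$ preserves {\bf A1}, so we may write the kernel as $\nu(i,\eta)$, where $\eta=t_J$. Let $b(i,\eta)$ be the most likely signal under $\nu(i,\eta)$, with ties broken by a fixed order, and let $p(i,\eta)$ be its probability. Put
\[
\bar p(\eta)=\int_Ip(i,\eta)\,d\lambda,\qquad H=\{t:\bar p(\eta)<1\}.
\]
Off $H$ we have $p(i,\eta)=1$ for almost all $i$. By Fubini's theorem and Lemma \ref{l:rcd}, for almost all $i$,
\begin{equation}\label{e:det}
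t_i=b(i,\eta)\quad\text{almost surely on }T\setminus H .
\end{equation}

\emph{Step 2: a public lottery on $H$.} We choose agents $i_1,i_2,\dots$ recursively, writing $M_0=\one_H$ and $M_n=M_{n-1}\,p(i_n,\eta)$. We require that $\nu(i_n,\eta)$ be the conditional distribution of $t_{i_n}$ given $(\eta,t_{i_1},\dots,t_{i_{n-1}})$, and that
\[
\E[M_{n-1}\,p(i_n,\eta)]\le\E[M_{n-1}\,\bar p(\eta)] .
\]
Almost every agent meets the first requirement, by Lemma \ref{l:rcd}. A set of agents of positive measure meets the second, since its right side is the average of its left side. So the choice is possible.

The decreasing limit $M$ of the $M_n$ vanishes off $H$ and satisfies $\E M\le\E[M\bar p(\eta)]$. Hence $M=0$ almost surely. Given $\eta$, the sequence $(t_{i_n})_n$ has distribution $\bigotimes_n\nu(i_n,\eta)$. On $H$ its point masses are at most $M$, so it is almost surely atomless. Code the sequence by a real number, apply its conditional distribution function, and split the binary digits of the result. This produces Borel functions $U_1,U_2$ of $(\eta,(t_{i_n})_n)$ that, on $H$, are independent and uniform given $\eta$.

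\smallskip
\emph{Step 3: the allocation.} By (F1), the kernel of $x$ has the form $\rho(i,\zeta(t))$. Here $\zeta$ is a $[0,1]$-valued random variable, and $\rho$ is measurable for the product of a countably generated $\cA\subseteq\cI$ with the Borel sets. Let $\kappa(\eta)$ be the conditional distribution of $\zeta$ given $\eta$, and put $\zeta'=\Phi(\kappa(\eta),U_1)$. On $H$, the pair $(\eta,\zeta')$ is distributed as $(\eta,\zeta)$, and $U_2$ is uniform and independent of $(\eta,\zeta')$.

Let $W=0$ on $I_0$. On $I_1$, use (F3) to make $W$ uniform and independent of $\cA$ under the normalized measure. Writing $\oplus$ for addition modulo one, define
\[
y(i,t)=
\begin{cases}
\Phi\big(\rho(i,\zeta'(t)),\,U_2(t)\oplus W(i)\big)&\text{if }t\in H,\\
x(i,t)&\text{if }t\notin H\text{ and }t_i=b(i,\eta),\\
0&\text{otherwise.}
\end{cases}
\]
This map is measurable in the Fubini extension, and each $y_i$ is $\cT$-measurable.

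For almost all $i$, Lemma \ref{l:rcd} says that $\rho(i,\zeta)$ is the conditional distribution of $x_i$ given $(\eta,\zeta)$. On $H$, the conditional distribution of $y_i$ given $(\eta,\zeta')$ is $\rho(i,\zeta')$. Off $H$, we have $y_i=x_i$ almost surely by \eqref{e:det}. So $(y_i,\eta)$ and $(x_i,\eta)$ have the same distribution, and in particular $y$ is integrable. By {\bf A1}, $(y_i,s)$ and $(x_i,s)$ also have the same distribution.

\smallskip
\emph{Step 4: feasibility.} Let $Z$ be the Borel set of $z\in[0,1]$ such that $\rho(i,z)$ is a Dirac measure for almost all $i\in I_0$ and
\[
\int_I\int_{\R^m_+}w\,\rho(i,z)(dw)\,d\lambda=\int_Ie\,d\lambda .
\]
Lemma \ref{l:sep}, the exact law for $x$, and the feasibility of $x$ give $\zeta\in Z$ almost surely. So $\zeta'(t)\in Z$ for almost all $t\in H$. For such $t$, the variable $U_2(t)\oplus W$ is uniform and independent of $\cA$ on $I_1$, while almost everywhere on $I_0$ its value is irrelevant. Therefore
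\[
\int_Iy(i,t)\,d\lambda=\int_I\int_{\R^m_+}w\,\rho(i,\zeta'(t))(dw)\,d\lambda=\int_Ie\,d\lambda .
\]
For almost all $t\notin H$, \eqref{e:det} and the Fubini property give $y(\cdot,t)=x(\cdot,t)$ almost everywhere. So $y$ is feasible.

\smallskip
\emph{Step 5: incentives.} Take an agent $i$ who satisfies \eqref{e:det} and lies outside the null set $J\cup\{i_1,i_2,\dots\}$. Her report affects none of $\eta$, $U_1$ and $U_2$. On $H$ it therefore does not affect her bundle. Off $H$, a false report almost surely gives her the bundle $0$, which is no improvement by {\bf A2}. \qed

\pf{Proof of Proposition \ref{p:parity}} Take a saturated agent space, let $T^0=S=\{0,1\}$, and let $T$ be the set of measurable profiles. Choose a representative from each class of profiles that differ at only finitely many agents. Let $\chi(t)$ be the parity of the number of agents at which $t$ differs from its representative. Changing one signal always changes $\chi$.

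Define the sets $G_\cA$ as in the proof of Theorem \ref{t:sat}, for the fair coin kernel. They are invariant under the change of one signal. So each $G_\cA$ realizes every assignment of values to $\chi$ and countably many coordinates. The argument of that proof now gives a complete probability $P^T$ under which $\chi$ and the coordinates are independent fair coins and the signals form a Fubini process. Changing the signal of a fixed agent preserves both this coin tossing measure and the ideal $\mathcal N$, and hence it preserves $P^T$. Put $s=\chi(t)$.

Let there be one good, with $e\equiv1$, and fix a coalition $A$ of measure $1/2$. In state $0$, everyone has utility $\sqrt z$. In state $1$, the utility is $2\sqrt z$ on $A$ and $4\sqrt z$ off $A$. Let $x$ give everyone $1$ in state $0$, and in state $1$ give $2/5$ on $A$ and $8/5$ off $A$. This is feasible and equates marginal utilities in each state. By strict concavity, it is the essentially unique feasible maximizer of total expected utility. So $x$ is ex ante efficient, and any feasible, utility equivalent $y$ equals $x$ almost everywhere.

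For almost all $i\in A$, then, $y_i=x_i$ almost surely. This remains so after $t_i$ is reversed, because the reversal preserves $P^T$. A lie therefore brings agent $i$ the bundle meant for the other state. Given either signal, truth telling yields $\frac12\big(1+2\sqrt{2/5}\big)$, whereas lying yields the larger amount $\frac12\big(\sqrt{2/5}+2\big)$. So $y$ is not incentive compatible. \qed

\end{document}
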